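\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rr}{{\bf r}}
\newcommand{\xx}{{\bf x}}
\newcommand{\kk}{{\bf k}}
\newcommand{\uu}{{\bf u}}
\newcommand{\C}{{\cal C}}
\begin{document}

\title{Nonperturbative bounds on the Josephson coupling and plasma frequency
in the vortex state of layered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the average Josephson energy, which sets the plasma resonance
frequency, from above and from below in the London model of a pin-free layered
superconductor. The bounds involve no expansion in the coupling and no
assumption about the vortex arrangement, so they hold in the liquid and in the
crystal alike. At weak coupling they have the same dependence on field and
coupling up to one logarithm. To this accuracy they establish the law
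$\omega_{pl}^2\propto E_J^2B^{-1+T/2\pi E_0}$, previously obtained from the
first term of the high temperature expansion. We also derive an explicit lower
bound, valid at any coupling, in terms of the phase correlations of one
isolated layer.
\end{abstract}
\maketitle

The Josephson plasma resonance measures how much interlayer coupling survives
in the mixed state of a layered superconductor \cite{Tsui,Matsuda}. If the
oscillations are faster than the interlayer phase slips, then
$\omega_{pl}^2\propto E_J\C$, where $E_J$ is the bare coupling per unit area
and $\C=\av{\cos\phi_{nn+1}}$ is the average cosine of the interlayer phase
difference \cite{BMT,Koshelev}. Koshelev \cite{Koshelev} explained the observed
$1/TB$ dependence by computing $\C$ to first order in $E_J$,
\begin{equation}
\C\approx\frac{f\kappa}{2},\qquad \kappa=\frac{E_J\Phi_0}{TB},\qquad
f=\frac{B}{\Phi_0}\int d\rr\,|S_1(\rr)|^2 ,
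\label{HighT}
\end{equation}
and tested the result by simulations. Here $S_1$ is the gauge invariant phase
correlation function of an isolated layer. Koshelev, Bulaevskii, and Maley
\cite{KBM} included regular (spin-wave) phase fluctuations in the same order.
They found $f\propto B^\alpha$, where $\alpha=T/2\pi E_0$ and
$E_0=s\Phi_0^2/16\pi^3\lambda_{ab}^2$ is the phase stiffness of a layer. Other
treatments use duality at weak coupling \cite{Rodriguez} or a harmonic vortex
lattice \cite{GK,Horovitz}. These approaches do not bound the terms they omit.
A finite $f$ is not enough for that purpose, because the higher orders contain
integrals of many-point correlation functions of a strongly interacting system.
In a crystal, where an arbitrarily weak coupling is expected to lock the
lattices of neighboring layers, there is no reason for the series to converge.

In this Letter we show that the scaling of Eq.~(\ref{HighT}) nevertheless holds
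beyond perturbation theory, in every phase, up to a logarithm. Let $\xi$ be the
cutoff length of the regular fluctuations, and put $b=B\xi^2/\Phi_0$ and
$\tilde\kappa=\kappa b^{\alpha/2}$. For $b\le1$, for all temperatures up to the
Kosterlitz-Thouless value $\alpha=1/4$, and for every $\kappa>0$, we prove that
in the thermodynamic limit
\begin{equation}
\frac{\sqrt{1+f\kappa^2}-1}{2\kappa}\;\le\;\C\;\le\;
\frac{c_2}{\alpha}\,\kappa b^{\alpha}\ln\left(e+\frac1{\tilde\kappa}\right),
\qquad f\ge c_0b^\alpha .
\label{Main}
\end{equation}
In particular, for $\tilde\kappa\le1$,
\begin{equation}
c_1\;\le\;\C\left/\left[\frac{E_J\Phi_0}{TB}
\left(\frac{B\xi^2}{\Phi_0}\right)^{\alpha}\right]\right.
\;\le\;\frac{c_2}{\alpha}\ln\left(e+\frac1{\tilde\kappa}\right).
\label{Law}
\end{equation}
The $c_i$ are positive absolute constants. The main step is the upper bound. It
rests on a strictly local deformation which rotates the phase in a disk of size
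$d$ at an in-plane energy cost of order $d^{-2}$, whatever the state of the
vortices.

We measure lengths in units of $\sqrt{\Phi_0/B}$ and energies in units of $T$.
The vortex density is then 1, and $\xi^2=b$. With $\Gamma=1/\alpha\ge4$, the
energy of the stack is
\begin{equation}
H=\sum_n\left[\Gamma U_n+\frac{\Gamma}{4\pi}\int d\rr\,(\nabla\vartheta_n)^2
-\kappa\int d\rr\cos(\phi_n-\phi_{n+1})\right],\qquad
\phi_n=\sum_j\arg(\rr-\rr_{nj})+g*\vartheta_n .
\label{Model}
\end{equation}
Here $U_n=-\sum_{i<j}\ln|\rr_{ni}-\rr_{nj}|$, supplemented by the neutralizing
background, is the energy of the pancakes, and $\vartheta_n$ is the regular
phase. Convolution with $g$ is the average over a disk of radius $\xi$. As in
the simulations of Ref.~\cite{Koshelev}, there is no random pinning and no
magnetic coupling between layers.

The stack is periodic and has $N_z$ layers. Each layer is a sphere carrying $N$
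vortices, so the Gibbs state is exactly homogeneous and isotropic even if a
crystal forms. We take $N,N_z\to\infty$ and use planar notation, in which
$\kk$ integrals stand for sums over spherical harmonics and spectral densities
may contain delta peaks. The deformations used below have a size independent of
$N$, so their curvature corrections vanish in the limit. The sign $\lesssim$
denotes inequality up to an absolute constant. The free energy gain per vortex,
$F(\kappa)=(NN_z)^{-1}\ln[Z(\kappa)/Z(0)]$, is convex, with $F(0)=F'(0)=0$ and
$F'=\C$. Therefore
\begin{equation}
F(\kappa)\le\kappa\,\C\le F(2\kappa),
\label{Convex}
\end{equation}
and it suffices to estimate $F$.

Both bounds need one fact about the fluctuations $\delta\rho=\rho-1$ of the
vortex density in a layer. Let $S_\rho(k)$ be their structure factor. The
entropy $D$ of the coupled state relative to the uncoupled one is
$NN_z(\kappa\C-F)\le NN_z\kappa$. We apply the Gibbs inequality
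$\av{O}\le D+\ln\av{e^O}_{\kappa=0}$ to $O=(\Gamma-2)\sum_nU_n$. The mean
energy $U(\Gamma)$ of an isolated layer decreases with $\Gamma$, so
\[
(\Gamma-2)\av{U_n}\le N\kappa+\int_2^\Gamma U(\Gamma')\,d\Gamma'
\le N\kappa+(\Gamma-2)U(2).
\]
At $\Gamma=2$ the structure factor is exactly $1-e^{-k^2/4\pi}$
\cite{Jancovici}. Hence $\int d\kk\,(S_\rho-1+e^{-k^2/4\pi})/k^2\le2\pi\kappa$.
For any $\ell>0$ the integrand equals
\[
\frac{S_\rho}{k^2(1+k^2\ell^2)}+\frac{\ell^2(S_\rho-1)}{1+k^2\ell^2}
+\frac1{k^2}\left[e^{-k^2/4\pi}-\frac1{1+k^2\ell^2}\right].
\]
The second term integrates to
$2\pi\int d\rr\,h(r)K_0(r/\ell)\ge-4\pi^2\ell^2$, since the pair correlation
function obeys $h\ge-1$. The third integrates to $2\pi\ln\ell+{\rm const}$.
Thus, for $\kappa\le1$, $\ell\le1$, and $d\ge1$,
\begin{equation}
\int\frac{d\kk\,S_\rho}{k^2(1+k^2\ell^2)}\lesssim\ln\frac2\ell,\qquad
\int\frac{d\kk\,S_\rho}{(1+k\ell)^4}\lesssim\frac1{\ell^2}\ln\frac2\ell,\qquad
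\int\frac{d\kk\,S_\rho}{(1+kd)^4}\lesssim\frac1{d^2}.
\label{Density}
\end{equation}
The last two inequalities follow from the first. We used only that the
Josephson energy density is bounded by $\kappa$ and has zero mean for uncoupled
layers. Equation (\ref{Density}) therefore holds for the regularized models
below as well.

We start with the lower bound. Regard $\psi=e^{i\phi}$ as a real vector, with
$\psi\cdot\psi'={\rm Re}\int d\rr\,\psi^*\psi'$, and let $\mu$ be its
distribution in an isolated layer. Define
\[
\Omega(t)=\max\left[t\av{\psi\cdot\psi'}-D_2\right].
\]
The maximum is over joint distributions of $\psi,\psi'$ with both marginals
equal to $\mu$, and $D_2$ is their entropy relative to $\mu\times\mu$. Take the
Markov chain of layers generated by the optimal pair distribution as a trial
state. Neglecting the one junction that closes the stack, we get
$F(\kappa)\ge\Omega(\kappa)/N$.

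Zou {\it et al.} \cite{Zou} recently showed that, at fixed covariance, $\Omega$
is smallest for Gaussian $\mu$. We give a short derivation of the form we need.
Since $\psi\cdot\psi'$ is bounded, the optimal distribution has the density
$A(\psi)A(\psi')e^{t\psi\cdot\psi'}$ with respect to $\mu\times\mu$, for some
function $A$ \cite{Leonard}. Let $\Sigma$ be the covariance of $\mu$ and $M$
the cross covariance of $\psi$ and $\psi'$, so that $d\Omega/dt={\rm Tr}M$.
Introduce $z=\sqrt t\,(\psi+\psi')+{}$unit white noise. At fixed $z$ the cross
term in the exponent cancels, and $\psi,\psi'$ are independent and identically
distributed. The covariance of $\psi-\psi'$ therefore equals the mean
conditional covariance of $\psi+\psi'$. The latter cannot exceed the error of
the best linear estimate of $\psi+\psi'$ from $z$. With $\Pi=\Sigma+M$ this
gives
\[
\Sigma-M\le\frac{\Pi}{1+2t\Pi},\qquad\text{or}\qquad
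\Sigma\le\frac{\Pi(1+t\Pi)}{1+2t\Pi}.
\]
The last inequality also holds between the ordered eigenvalues $\Sigma_i$ and
$\Pi_i$, because its right side increases with $\Pi_i$. Solving for $\Pi_i$ and
summing, we obtain
\begin{equation}
{\rm Tr}M=\sum_i(\Pi_i-\Sigma_i)\ge
\sum_i\frac{2t\Sigma_i^2}{1+\sqrt{1+4t^2\Sigma_i^2}} .
\label{Trace}
\end{equation}

The $\Sigma_i$ are half the eigenvalues of the kernel
$\av{\psi(\rr)\psi^*(\rr')}$, each taken twice, so $\sum_i\Sigma_i^2=Nf/2$.
This kernel commutes with rotations of the sphere, and its eigenvalues have at
least the Landau degeneracy $N$. Hence $2N\Sigma_i^2\le Nf/2$, i.e.,
$4\Sigma_i^2\le f$. We replace the denominator in Eq.~(\ref{Trace}) by
$1+\sqrt{1+f\kappa^2}$ and integrate over $0<t<\kappa$:
\begin{equation}
F(\kappa)\ge\tfrac12\left(\sqrt{1+f\kappa^2}-1\right).
\label{Flower}
\end{equation}
At small $\kappa$ the right side is exactly the high temperature value
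$f\kappa^2/4$. Equation (\ref{Convex}) now gives the first inequality in
Eq.~(\ref{Main}).

To bound $f$ from below, we use the factorization of $S_1$ into a regular and a
vortex part \cite{KBM}. For $r\le1$ the squared regular part is
\[
\exp\left[-\frac\alpha\pi\int d\kk\,g_k^2\,\frac{1-\cos\kk\cdot\rr}{k^2}\right]
\gtrsim\xi^{2\alpha}=b^\alpha .
\]
The vortex part is at least $1-r\av{|{\bf p}|}$, where
${\bf p}=\delta\rho*{\bf a}$ is the gauge invariant gradient of the vortex
phase and ${\bf a}(\xx)=\hat{\bf z}\times\xx/x^2$. Fix a smooth nonincreasing
profile $\sigma(x)$, equal to 1 for $x\le1$ and to 0 for $x\ge2$. Split
${\bf a}=\sigma{\bf a}+(1-\sigma){\bf a}$. The first kernel is integrable, so it
contributes $O(1)$ to $\av{|{\bf p}|}$. The second has a Fourier transform
$\lesssim k^{-1}(1+k)^{-1}$, so its contribution has a bounded mean square by
Eq.~(\ref{Density}). The vortex part thus exceeds $1/2$ in a disk of fixed
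radius, and $f\ge c_0b^\alpha$.

We turn to the upper bound. First we remove the regular fluctuations between
$\xi$ and the vortex spacing, scale by scale, as is done for the sine-Gordon
model \cite{LRV}. Let $g_0=g$, and let $g_j$ be $g_{j-1}$ averaged over a disk
of radius $2^j\xi$. We stop at the last $j$ for which $g_j$ is supported in the
unit disk. At $\kappa=0$ the field $g_{j-1}*\vartheta$ is distributed as
$g_j*\vartheta+\eta_j$, where $\eta_j$ is an independent Gaussian field with
spectral density
\[
2\pi\alpha\,(g_{j-1,k}^2-g_{j,k}^2)/k^2\le\tfrac\pi2\,\alpha\,4^j\xi^2 .
\]
For a Gaussian field with spectral density at most $\lambda$, the concentration
inequality \cite{Ledoux} states that
$\ln\av{e^O}\le\av{O}+\frac\lambda2\sup\int|\delta O/\delta\eta|^2$. We apply
it to the Josephson term, whose functional derivative is at most twice the
coupling. If $F_j$ refers to the model with the kernel $g_j$, then
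\[
F_{j-1}(\kappa_{j-1})\le F_j(\kappa_j)+\pi\alpha\,4^j\xi^2\kappa_{j-1}^2,\qquad
\kappa_j=\kappa_{j-1}e^{-\langle\eta_j^2\rangle},\qquad\kappa_0=\kappa .
\]
The variances telescope to
$\sum_{i\le j}\langle\eta_i^2\rangle=\alpha[j\ln2+O(1)]$. So $\kappa_j$ equals
$2^{-\alpha j}\kappa$ within a constant factor, and its last value is
comparable to $\tilde\kappa$. The error terms grow geometrically and add up to
$O(\tilde\kappa^2)$. In view of Eq.~(\ref{Convex}), it remains to prove that
for any radial averaging kernel $g$ supported in the unit disk
\begin{equation}
F(\kappa)\lesssim\Gamma\kappa^2\Lambda,\qquad\Lambda=\ln(e+1/\kappa).
\label{Goal}
\end{equation}
Since $F\le\kappa$, we may assume that $\kappa$ is below a small absolute
constant.

Next we give the vortices auxiliary cores of radius $\epsilon=\sqrt\kappa$. We
replace the cosine in Eq.~(\ref{Model}) by ${\rm Re}\,Y$, where
\[
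Y=\psi_n\psi_{n+1}^*,\qquad\psi_n=P_ne^{i\phi_n},\qquad
P_n(\rr)=\prod_j\left[1-\sigma(|\rr-\rr_{nj}|/\epsilon)\right].
\]
This changes the energy of any configuration by at most $8\pi\kappa\epsilon^2$
per vortex. From now on averages refer to the model with cores, and
$m=\av{Y}\ge0$. By convexity, $F\le\kappa m+8\pi\kappa^2$. We have to show that
$m\lesssim\Gamma\kappa\Lambda$.

A slow shear of a vortex lattice shifts the phase at little cost in energy
\cite{Moore,GK}. Related ideas underlie Mermin-Wagner theorems for the lowest
Landau level \cite{Spodyneiko} and for the one-component plasma \cite{Leble}.
We need a version which is exact for every configuration and leaves the phase
unchanged outside a finite region. Choose a layer $n$, a center $\rr_0$, and a
size $d\ge2$, and put
\[
\chi(\rr)=\sigma(|\rr-\rr_0|/4d),\qquad
\uu=\frac{\nabla\chi\times\hat{\bf z}}{2\pi},\qquad
{\bf w}(\xx)=\sigma(x/d)\,{\bf a}(\xx).
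\]
Let $X$ be the derivative along the following motion of the variables of this
layer:
\begin{equation}
X\rr_j=\uu(\rr_j),\qquad
X\vartheta(\rr)=\zeta(\rr)\equiv
\int d\rr'\,\delta\rho(\rr')\,\uu(\rr')\cdot({\bf a}-{\bf w})(\rr-\rr').
\label{Flow}
\end{equation}
The vortex phase changes by $-\int d\rr'\rho\,\uu\cdot{\bf a}(\rr-\rr')$. The
uniform part of $\rho$ contributes exactly $\chi$, and $\zeta$ cancels the long
range part of the rest. (On the sphere a constant is added to $\zeta$, at no
cost.) Thus
\begin{equation}
X\phi=\chi+\nu,\qquad
\nu(\rr)=-\int d\rr'\,\delta\rho(\rr')\,\uu(\rr')\cdot\tilde{\bf w}(\rr-\rr'),
\label{Xphi}
\end{equation}
where ${\bf a}-\tilde{\bf w}=g*({\bf a}-{\bf w})$.

By Newton's theorem, ${\bf a}-{\bf w}=\beta*{\bf a}$, where $\beta$ is a smooth
radial density of unit mass supported in $d\le x\le2d$. For the same reason
$\tilde{\bf w}=\tilde\sigma{\bf a}$, where $\tilde\sigma$ is smooth on the scale
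$d$, equals 1 for $x\le d/2$, and vanishes for $x\ge3d$. The field $\uu$ is
confined to $4d\le|\rr-\rr_0|\le8d$. Therefore
\begin{equation}
XY=iY\quad\text{for }|\rr-\rr_0|<d,\qquad
XY=0\quad\text{for }|\rr-\rr_0|>11d .
\label{Local}
\end{equation}
The motion (\ref{Flow}) preserves the integration measure, because
$\nabla\cdot\uu=0$ and $\zeta$ does not depend on $\vartheta$. Integration by
parts, as in the classical Bogoliubov inequality \cite{Mermin}, gives
\begin{equation}
\av{XO}=\av{O\,XH},\qquad I(d)\equiv\av{(XH)^2}=\av{X^2H}.
\label{Parts}
\end{equation}

Fix a length $R$ and define the correlation area
$W=\int_{r<R}d\rr\,|\av{Y(\rr)Y^*(0)}|$. We claim that for $2\le d\le R$
\begin{equation}
I(d)\lesssim\frac{\Gamma}{d^2}+\kappa\left(d^2m+\Lambda+\sqrt W\right).
\label{Cost}
\end{equation}
We prove this for the three terms of $H$ in turn. Several contributions vanish
by mirror symmetry. Reflection of all layers in the line through $\rr$ and
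$\rr'$, combined with reversal of all phases, leaves $H$ invariant. It preserves
$\rho(\rr')$ and the distances of the vortices from $\rr$. It changes the signs
of $\nabla^2\vartheta(\rr)$ and ${\rm Im}\,Y_0(\rr)$, where
$Y_0=e^{i\phi_n}\psi_{n+1}^*$. Hence either of these two quantities, multiplied
by $\rho(\rr')$ and by any function of those distances, has zero mean.

In the vortex term $\av{X^2U}$, the part containing first derivatives of $U$
vanishes, since by isotropy the mean force on a vortex at a given point is
zero. For the second derivatives we use
$({\bf v}\cdot\nabla)^2\ln x=(v_\perp^2-v_\parallel^2)/x^2$, where
${\bf v}=\uu(\rr+\xx)-\uu(\rr)$ and the components refer to the direction of
$\xx$. Let $G(x)=(2\pi)^{-2}\int d\rr\,\chi(\rr)\chi(\rr+\xx)$. The
autocorrelations of $u_\parallel$ and $u_\perp$ are $-G'/x$ and $-G''$. So
\[
\av{X^2U}=\pi\int d\rr\,u^2-\frac12\int d\xx\,(1+h)V,\qquad
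V=\frac{2}{x^2}\left(G''-\frac{G'}x\right)
=2\int\frac{d{\bf q}}{(2\pi)^2}\,q^4G_q\frac{J_2(qx)}{(qx)^2},
\]
where the first term is due to the background. It cancels the part without $h$,
because $\int d\xx\,V=-4\pi G''(0)=2\pi\int d\rr\,u^2$. Moreover $V_k\ge0$,
since $G_q\ge0$ and the Fourier transform of $J_2(qx)/(qx)^2$ is a positive
multiple of $\max(1-k^2/q^2,0)$. Consequently
\begin{equation}
\av{X^2U}=\frac12\left[V(0)-\int\frac{d\kk}{(2\pi)^2}V_kS_\rho\right]
\le\frac{V(0)}2=\frac18\int d\rr\,|\nabla\uu|^2\lesssim\frac1{d^2}.
\label{Shear}
\end{equation}
The coefficient $1/8$ is the known long wavelength shear modulus of
logarithmically interacting particles \cite{Tkachenko,Khrapak}.

The regular term contributes
$(\Gamma/2\pi)\int d\rr\av{(\nabla\zeta)^2-X\zeta\,\nabla^2\vartheta}$. The
second part vanishes by mirror symmetry, because $X\zeta$ is linear in $\rho$.
Both $|\beta_k|$ and $|\uu_k|/d$ are bounded and decay faster than any power of
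$kd$. By Eq.~(\ref{Density}),
\[
\int d\rr\av{(\nabla\zeta)^2}\le
\int d\kk\,\beta_k^2\int\frac{d{\bf q}}{(2\pi)^2}\,
|\uu_{\kk-{\bf q}}|^2S_\rho(q)
\lesssim\int\frac{d{\bf q}\,S_\rho(q)}{(1+qd)^4}\lesssim\frac1{d^2}.
\]

The Josephson term involves two equivalent junctions and contributes
$-2\kappa\int d\rr\av{{\rm Re}\,X^2Y}$. With $P=P_n$,
\begin{align}
-{\rm Re}\,X^2Y={}&\chi^2\,{\rm Re}\,Y+(2\chi\,XP+P\,X\nu)\,{\rm Im}\,Y_0
\nonumber\\
&+\left[\nu^2\,{\rm Re}\,Y+2\nu\,XP\,{\rm Im}\,Y_0-X^2P\,{\rm Re}\,Y_0\right]
+2\chi\nu\,{\rm Re}\,Y .
\label{Jos}
\end{align}
The first term integrates to $O(d^2m)$. The second has zero mean by mirror
symmetry, since $XP$ and $X\nu$ are single sums over vortices.

The square bracket in Eq.~(\ref{Jos}) vanishes if a vortex of the layer lies
within $\epsilon$ of $\rr$. Otherwise $\nu=\nu_\epsilon+O(1/d)$, where
$\nu_\epsilon$ is defined with $\tilde{\bf w}$ multiplied by
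$1-\sigma(2x/\epsilon)$. The kernel that multiplies $\delta\rho(\rr-\xx)$ in
$\nu_\epsilon$ is supported in $\epsilon/2\le x\le3d$, and its $p$th
derivatives are $O(d^{-1}x^{-1-p})$. Each dyadic ring $x\sim\ell$ adds
$O[d^{-1}\ell(1+k\ell)^{-3}]$ to its Fourier transform, and the sum over rings
is $\lesssim[dk(1+k\epsilon)]^{-1}$. Equation (\ref{Density}) then gives
$\av{\nu_\epsilon^2}\lesssim\Lambda/d^2$. Further, $(XP)^2$ and $|X^2P|$ are
$\lesssim(N_\epsilon/\epsilon d)^2$, where $N_\epsilon$ is the number of
vortices within $2\epsilon$ of $\rr$. Since
$N_\epsilon\le\sum_j\sigma(|\rr-\rr_j|/2\epsilon)$, Eq.~(\ref{Density}) gives
$\av{N_\epsilon^2}\lesssim\epsilon^2\Lambda$. The mean of the bracket is thus
$O(\Lambda/d^2)$ on an area $O(d^2)$, and its integral is $O(\Lambda)$.

For the last term of Eq.~(\ref{Jos}), homogeneity gives
\[
\int d\rr\,\chi\av{\nu Y}=\int d\xx\,\tau(x)\av{\delta\rho(-\xx)Y(0)},\qquad
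\tau=-2\pi\tilde\sigma\,G'/x .
\]
The function $\tau$ is of order unity, smooth on the scale $d$, and zero for
$x>3d$. Hence $|\tau_k|\lesssim d^2(1+kd)^{-4}$. By the Schwarz inequality the
integral is
$\lesssim(\int d\kk\,|\tau_k|S_\rho)^{1/2}(\int d\kk\,|\tau_k|S_Y)^{1/2}$,
where $S_Y$ is the Fourier transform of $\av{Y(\rr)Y^*(0)}$. The first factor
is bounded by Eq.~(\ref{Density}). For the second, let $\bar Y_\ell$ be the
average of $Y$ over a disk of diameter $\ell\le R$. Then
\begin{equation}
\int_{k<1/\ell}d\kk\,S_Y\lesssim\av{|\bar Y_\ell|^2}\lesssim W/\ell^2 .
\label{Ybar}
\end{equation}
Summing over $\ell=2^{-j}d$, we find
$\int d\kk\,|\tau_k|S_Y\lesssim\sum_j4^{-j}W\lesssim W$. The last term is
therefore $O(\sqrt W)$. This proves Eq.~(\ref{Cost}).

We now use the deformation twice, first to bound $W$ and then to bound $m$. For
$50\le r\le R$ take $d=r/25$, and let $X$ and $X'$ be centered at $0$ and $\rr$
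in the same layer. Their disks of radius $11d$ are disjoint, and $X'XH=0$. For
the Josephson term this follows from Eq.~(\ref{Local}). The two in-plane terms
couple $\delta\rho\,\uu$ to $\delta\rho\,\uu'$ through the kernel
\[
2\pi\Gamma\left[\beta_k^2\,\delta_{ij}+(1-\beta_k^2)\,k_ik_j/k^2\right].
\]
By Newton's theorem its range is $4d$, while the supports of $\uu$ and $\uu'$
are $9d$ apart. The observable $O=Y(\rr)Y^*(0)$ obeys $XX'O=O$. Two
integrations by parts give
\begin{equation}
|\av{Y(\rr)Y^*(0)}|=|\av{O\,XH\,X'H}|\le I(r/25).
\label{TwoPoint}
\end{equation}
Next take a single deformation with $d=R$. Then $X\bar Y_R=i\bar Y_R$, and
Eqs.~(\ref{Parts}) and (\ref{Ybar}) give
\begin{equation}
m=\left|\av{\bar Y_R\,XH}\right|\lesssim\sqrt{W\,I(R)}/R .
\label{OnePoint}
\end{equation}

To close these inequalities, set $R^2=\delta/\kappa$ and $y=R^2m$. Here
$\delta<1$ is a constant to be chosen, and $\kappa\le\delta/2500$. We integrate
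Eq.~(\ref{TwoPoint}), using Eq.~(\ref{Cost}) for $r\ge50$ and $|Y|\le1$ for
$r<50$. The result is $W\lesssim\Gamma\Lambda+\delta y+\delta\sqrt W$. Hence
\[
W\lesssim\Gamma\Lambda+\delta y,\qquad R^2I(R)\lesssim\Gamma\Lambda+\delta y .
\]
Equation (\ref{OnePoint}) now reads $y\le c\,(\Gamma\Lambda+\delta y)$, with a
constant $c\ge1$ independent of $\delta$. Choosing $\delta=1/2c$, we obtain
$m\lesssim\Gamma\kappa\Lambda$. This proves Eq.~(\ref{Goal}) and completes the
derivation of Eqs.~(\ref{Main}) and (\ref{Law}).

The upper bound extends to tilted fields, with $B$ replaced by $B_z$. An
in-plane field adds prescribed phases to the cosines in Eq.~(\ref{Model}).
Write $e^{\kappa\psi\cdot\psi'}$ as the scalar product of the vectors
$|\psi\rangle=\bigoplus_p(\kappa^p/p!)^{1/2}\psi^{\otimes p}$. The added phases
act on these vectors as orthogonal operators ${\cal R}_n$. With
${\cal T}=\int d\mu\,|\psi\rangle\langle\psi|\ge0$, H\"older's inequality gives
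$Z(\kappa)/Z(0)={\rm Tr}\prod_n{\cal T}{\cal R}_n\le{\rm Tr}\,{\cal T}^{N_z}$.
So an in-plane field cannot increase $F$, and Eq.~(\ref{Convex}) applies as
before.

At fixed temperature Eq.~(\ref{Law}) determines both exponents in
$\omega_{pl}^2\propto E_J^2B^{-1+\alpha}$. In this model the power law is
therefore not a signature of the liquid, since a hexatic or a crystal must obey
it too, up to the logarithm. The upper bound also shows that $\C$ is small once
$B$ greatly exceeds $\Phi_0E_0E_J/T^2$ times the logarithm. This is the scale at
which harmonic shear fluctuations destroy the interlayer coherence \cite{GK},
and it suggests that the factor $1/\alpha$ is needed in a bound that covers the
crystal. We have not determined whether the logarithm can be removed. The bounds
concern the equilibrium quantity $\C$. They do not prove that the static
$c$-axis response vanishes, and they do not give the linewidth.

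Finally, the lower bound contains no unknown constant and can be applied to
resonance data. A measurement fixes the product $\kappa\C$. Let $\kappa_{ht}$ be
the coupling inferred from it with Eq.~(\ref{HighT}), so that
$\kappa\C=f\kappa_{ht}^2/2$. Equation (\ref{Main}) implies
$\kappa^2\le\kappa_{ht}^2(2+f\kappa_{ht}^2)$. The anisotropy ratio
$\gamma\propto\kappa^{-1/2}$ thus obeys
\[
\gamma\ge\gamma_{ht}\,(2+f\kappa_{ht}^2)^{-1/4}.
\]
For Bi$_2$Sr$_2$CaCu$_2$O$_8$ at 53.9~K and 0.065~T \cite{Matsuda},
Ref.~\cite{Koshelev} gives $\gamma_{ht}\approx330$ and
$f\kappa_{ht}/2\approx0.11$, and its numerical fit gives $f\approx0.55$. With
these inputs the model (\ref{Model}) requires $\gamma\ge270$, whether or not the
high temperature series converges.

\end{document}
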